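\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Div}{div}

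\title{Degree growth of resonant rational maps\\ fibered in curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dang and Favre proved that the degrees of the iterates of a rational map are equal to $C\lambda_1^n$, up to an exponentially smaller error, when $\lambda_2<\lambda_1^2$. We obtain an expansion with an exponentially smaller error under a weaker assumption: the inequality is only required for the second dynamical degree of the base of a tower of invariant fibrations in curves. The map itself may be resonant to any order, and the main term becomes an exponential polynomial. In particular, the degrees of a triangular rational map with $\lambda_1>1$ grow like $n^\ell\lambda_1^n$ for an integer $\ell$, in every dimension. The proof determines the orbit of each divisorial valuation up to an exponentially small error.
\end{abstract}

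\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $X$ be a normal projective variety of dimension $d$ over an algebraically closed field $\kk$ of characteristic zero, and let $\om$ be a big and nef class. The degrees of a dominant rational map $f\colon X\dashrightarrow X$ are the numbers $\deg_{i,\om}(f)=(f^*\om^i\cdot\om^{d-i})$. Along the iterates of $f$ they are submultiplicative up to a constant \cite{DS,Tru,Dan}, and their growth rates $\lambda_i(f)=\lim_n\deg_{i,\om}(f^n)^{1/n}$ form a log-concave sequence. We set $\lambda_i(f)=0$ for $i>d$. The map is called \emph{resonant} when $\lambda_2(f)=\lambda_1(f)^2$.

For non-resonant maps, Dang and Favre \cite[Theorem~1]{DF} proved that
\begin{equation}\label{eq:DF}
\deg_{1,\om}(f^n)=C\lambda_1(f)^n+O(\mu^n)
\end{equation}
with $C>0$, for any $\mu>\sqrt{\lambda_2(f)}$. The case of surfaces is due to Boucksom, Favre and Jonsson \cite{BFJ}. Hu \cite{Hu} has recently extended \eqref{eq:DF} to all codimensions and all characteristics. He also proved that if $p$ is the largest integer such that $\lambda_p(f)=\lambda_1(f)^p$, then
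\begin{equation}\label{eq:Hu}
C^{-1}\lambda_1(f)^n\le\deg_{1,\om}(f^n)\le Cn^{2(p-1)}\lambda_1(f)^n .
\end{equation}
For resonant maps, this leaves the order of growth undetermined. A conjecture of Silverman \cite[Conjecture~2]{Sil} predicts that the true power of $n$ is an integer. This is known, for instance, for birational maps of surfaces \cite{DiF}, polynomial maps of the plane \cite{FJ11} and monomial maps \cite{Lin,FW}.

\medskip

We extend \eqref{eq:DF} to a class of maps for which $p$ takes every value between $1$ and $d$. We say that $f$ is \emph{fibered in curves over} $g\colon B\dashrightarrow B$ if there is a tower of dominant rational maps
\[
X=X_s\dashrightarrow X_{s-1}\dashrightarrow\cdots\dashrightarrow X_0=B,
\qquad \dim X_i=\dim X_{i-1}+1,
\]
such that $f$ descends to a rational self-map of each $X_i$, equal to $g$ on $B$. We allow $s=0$, and we allow $B$ to be a point. No regularity or stability is required of any of these maps.

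\begin{thmi}\label{thm:main}
Let $f$ be a dominant rational self-map which is fibered in curves over $g$, and write $\lambda=\lambda_1(f)$. Suppose that $\lambda>1$ and
\[
\lambda_2(g)<\lambda^2 .
\]
Then there exist complex numbers $\alpha_1,\dots,\alpha_m$ of modulus $\lambda$, polynomials $P_1,\dots,P_m$, and $\mu<\lambda$ such that
\[
\deg_{1,\om}(f^n)=\sum_{j=1}^mP_j(n)\,\alpha_j^n+O(\mu^n).
\]
Moreover, there are an integer $\ell\ge0$ and a constant $C>0$ such that
\[
C^{-1}n^\ell\lambda^n\le\deg_{1,\om}(f^n)\le Cn^\ell\lambda^n\qquad\text{for all }n\ge1.
\]
\end{thmi}

When $s=0$, the inequality $\lambda_2(g)<\lambda^2$ is the assumption of \cite{DF}. When $B$ is a point it holds automatically, and we obtain:

\begin{cori}
The conclusions of Theorem~\ref{thm:main} hold for every dominant rational self-map of $\Pp^d$ of the form
\[
f(x_1,\dots,x_d)=\bigl(f_1(x_1),\,f_2(x_1,x_2),\,\dots,\,f_d(x_1,\dots,x_d)\bigr)
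\]
such that $\lambda_1(f)>1$.
\end{cori}

The dimension of the fibers cannot be raised: the expansion fails for some monomial maps of surfaces, see \S\ref{sec:examples}.

\medskip

Theorem~\ref{thm:main} follows from a statement on valuations.

\begin{thmi}\label{thm:val}
Under the assumptions of Theorem~\ref{thm:main}, let $v$ be a divisorial valuation on $\kk(X)$. There is an integer $q\ge1$ with the following property. For each $R\in\kk(X)^*$, one can find a real polynomial $P$ and $\rho<1$ such that
\[
\lambda^{-qn}\,v(R\circ f^{qn})=P(n)+O(\rho^n).
\]
\end{thmi}

When $s=0$ the polynomials $P$ are constant. The normalized orbit of $v$ then converges exponentially fast, either to the trivial valuation or to a cycle of eigenvaluations. Eigenvaluations were introduced by Favre and Jonsson \cite{FJ07}, and were constructed for non-resonant proper polynomial maps in \cite{DF}. Convergence results in dimension two appear in \cite{FJ11,GR}.

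The proof has three steps. On the base, we combine the spectral gap of \cite{DF} with a localization argument near a periodic valuation (\S\ref{sec:base}). We then climb the tower (\S\ref{sec:curves}). At each step, the orbit lives in a sequence of Berkovich curves whose edge lengths vary polynomially with time. We encode these curves in a single tree with lengths in $\R[n]$, and we look for a fixed point in that tree. Over a fixed valuation of rank one, such twisted maps of the Berkovich line were studied by Birkett \cite{Bir} and by Nie and Zhao \cite{NZ}, and our fixed point argument is modeled on \cite{FJ07}. Finally, a renewal equation recovers the degrees from the orbits of the contracted divisors (\S\ref{sec:degrees}). Equations of this kind were used by Halburd \cite{Hal} and by Bell, Diller and Jonsson \cite{BDJ}.

\medskip

The following points are not settled here.
\begin{itemize}
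\item We do not prove Silverman's prediction for arbitrary resonant maps, and we do not treat the case $\lambda_1(f)=1$.
\item In contrast with \eqref{eq:DF}, the number $\mu$ in Theorem~\ref{thm:main} is not explicit.
\item Characteristic zero is needed for the Jacobian formulas \eqref{eq:jac} and \eqref{eq:rad}.
\end{itemize}

\section{Valuations and $b$-divisors}

From now on $\kk$ is countable. This is no loss, since countably many maps, divisorial valuations and rational functions can always be defined over a countable algebraically closed subfield. All valuations are trivial on $\kk$. A \emph{divisorial} valuation is a positive multiple of the order of vanishing along a prime divisor in a birational model. Its restriction to a subfield is divisorial or trivial.

\subsection{Divisors as functions}

A Cartier $b$-divisor $D$ is an $\R$-divisor on a smooth projective birational model of $X$, identified with its pull-backs to higher models. It has a value $D(v)$ at each real valuation $v$, and $D\ge0$ means that $D$ is effective. We have $(f^*D)(v)=D(f_*v)$, where $(f_*v)(R)=v(R\circ f)$.

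A base point free divisor is a function of the form $v\mapsto\max_i\{-v(R_i)\}$, where $R_1,\dots,R_r\in\kk(X)^*$. These functions span all Cartier $b$-divisors. Hence $D(v)$ is continuous in $v$ for pointwise convergence, and $b$-divisors with rational coefficients are stable under $\max$ and $\min$. We write $D^+=\max\{D,0\}$ and $|D|=\max\{D,-D\}$.

\subsection{Polynomial orbits}

A real sequence is \emph{negligible} if it is $O(\rho^n)$ for some $\rho<1$. The symbol $\eps_n$ stands for a negligible sequence, which may change from line to line.

Let $\Gamma=\R[n]$, ordered by the sign at $+\infty$, and let $S$ be the shift $(SP)(n)=P(n+1)$. The constants form the smallest non-zero convex subgroup of $\Gamma$. A sequence of real valuations $(v_n)$ on a field $K$ \emph{follows} a valuation $\xi\colon K^*\to\Gamma$ if
\[
v_n(R)=\xi(R)(n)+\eps_n\qquad\text{for each }R\in K^*.
\]

\begin{defi}
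Let $\sigma$ be an endomorphism of $K$, let $\lambda>1$, and let $v$ be a real valuation. Set $v_n=\lambda^{-n}\,v\circ\sigma^n$. The orbit of $v$ is \emph{polynomial} if each sequence $v_n(R)$ is the sum of a polynomial and a negligible sequence. It is \emph{quasi-polynomial} if it is polynomial for $(\sigma^q,\lambda^q)$ for some $q\ge1$.
\end{defi}

A polynomial orbit follows a unique valuation $\xi$, which satisfies $\xi\circ\sigma=\lambda S\xi$. Theorem~\ref{thm:val} says that all divisorial valuations have quasi-polynomial orbits for $\sigma=f^*$.

\section{Orbits of valuations on the base}\label{sec:base}

\begin{thm}\label{thm:base}
Let $g\colon B\dashrightarrow B$ be dominant, and let $\lambda>1$ satisfy $\lambda_1(g)\le\lambda$ and $\lambda_2(g)<\lambda^2$. Let $v$ be a divisorial valuation, and set $v_n=\lambda^{-n}g^n_*v$. Then there are $q\ge1$ and a real valuation $w$, possibly trivial, such that $v_{qn}(R)=w(R)+\eps_n$ for each $R\in\kk(B)^*$.
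\end{thm}

If $\lambda_1(g)<\lambda$, this follows from the bound $|v(R\circ g^n)|\le C\deg_{1,\om}(g^n)$. We thus assume that $\lambda_1(g)=\lambda$. We may also assume that $B$ is smooth of dimension $b\ge2$, replacing $g$ by $g\times\mathrm{id}_{\Pp^1}$ when $B$ is a curve. In this section $\om$ is an ample class on $B$, and $T=\lambda^{-1}g^*$.

\subsection{A uniform estimate}

We need three properties of the norm $\norm{\cdot}=\norm{\cdot}_{\Sigma,\om}$ defined in \cite{DF} on numerical classes of Cartier $b$-divisors.
\begin{itemize}
\item[(N1)] If $D$ is nef, then $\norm{D}\le C(D\cdot\om^{b-1})$.
\item[(N2)] If $H_1,\dots,H_{b-1}$ are ample on a model of $B$, then
\[
|(D\cdot H_1\cdots H_{b-1})|\le5\norm{D}\,(\om\cdot H_1\cdots H_{b-1}).
\]
\item[(N3)] There are $\rho<1$, a class $\theta$ in the completion, and a linear form $L$ which is non-negative on effective divisors, such that $\norm{T^kD-L(D)\theta}\le C\rho^k\norm{D}$ for all $D$ and $k$.
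\end{itemize}
Property (N1) is in \cite[\S3.4]{DF}, and (N3) is the spectral gap of \cite[\S5.4]{DF}. Property (N2) is the bound for the intersection pairing in \cite[\S3.3]{DF}, applied to $D$, $H_1$ and $\gamma=H_2\cdots H_{b-1}$; it gives the constant $3\sqrt2$.

Let $A$ be the log discrepancy on $B$, which is homogeneous of degree one on divisorial valuations. Izumi's inequality \cite[Proposition~5.10]{JM} bounds the value at $u$ of an effective divisor on $B$ by $A(u)$ times its multiplicity at the center of $u$.

\begin{lem}\label{lem:uniform}
There is $C_0>0$ such that for every divisorial valuation $u$, every Cartier $b$-divisor $D\ge0$ and every $k\ge0$, we have
\[
D(u_k)\le C_0\,A(u)\bigl(L(D)+\rho^k\norm{D}\bigr).
\]
\end{lem}

\begin{proof}
Set $G=T^kD\ge0$, and pick $t>5\norm{G}$. By (N2) and the duality between pseudo-effective divisors and movable curves \cite{BDPP}, the class $t\om-G$ is big. Choose an effective divisor $G'$ in this class. Then $G+G'$ is numerically equivalent to $t\om$, so it is the pull-back of an effective divisor on $B$ whose multiplicities are $O(t)$. Izumi's inequality gives $G(u)\le CA(u)\norm{G}$. We conclude by (N3), since $G(u)=D(u_k)$.
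\end{proof}

Let $\Omega$ be a rational $b$-form on $B$, and set $J=\Div(g^*\Omega)-g^*\Div(\Omega)$, a Cartier $b$-divisor. For every divisorial valuation $u$, the Jacobian formula reads
\begin{equation}\label{eq:jac}
A(g_*u)=A(u)+J(u).
\end{equation}
Writing $A_n=A(v_n)$, we get
\begin{equation}\label{eq:An}
A_{n+k}\le\lambda^{-k}A_n+\sum_{i<k}\lambda^{i-k}J^+(v_{n+i}).
\end{equation}
Lemma~\ref{lem:uniform} applied to $u=v_n$ then gives a constant $C_1\ge1$ such that
\begin{equation}\label{eq:quasidecr}
A_{n+k}\le C_1A_n\qquad\text{for all }n,k\ge0.
\end{equation}
If $(A_n)$ is negligible, Izumi's inequality proves Theorem~\ref{thm:base} with $w$ trivial. We suppose from now on that it is not.

\subsection{A periodic limit}

\begin{prop}\label{prop:periodic}
There is a sequence $u^{(m)}$ of positive multiples of terms of $(v_n)$, with $A(u^{(m)})$ bounded, which converges pointwise to a non-trivial valuation $w$ such that $g^q_*w=\lambda^qw$ for some $q\ge1$.
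\end{prop}

\begin{proof}
Since $(A_n)$ is not negligible, for each $m$ there is $n_m$ such that $A_{n_m+2m}>A_{n_m}/2$. Put $t_m=n_m+m$ and $C_2=2C_1^2$. By \eqref{eq:quasidecr}, the valuations $v_{t_m+j}/A_{t_m}$ with $|j|\le m$ have log discrepancy in $[C_2^{-1},C_2]$. After extracting a subsequence, for each $j\in\Z$ they converge pointwise to a real valuation $w_j$, and $w_{j+1}=\lambda^{-1}g_*w_j$.

Apply Lemma~\ref{lem:uniform} to $v_{t_m+j-k}/A_{t_m}$, and let $m$ and then $k$ tend to infinity. We obtain
\begin{equation}\label{eq:atom}
D(w_j)\le C_0C_2\,L(D)\qquad\text{for all }D\ge0\text{ and }j\in\Z.
\end{equation}
On the other hand, choose $k$ such that $\lambda^{k}\ge2C_2^2$. By \eqref{eq:An}, there is $c>0$ such that any $k$ consecutive indices contain one with $J^+(w_j)\ge c$.

Suppose that $N$ of the valuations satisfying $J^+\ge c$ are pairwise non-proportional, and call them $w^1,\dots,w^N$. For $i\ne i'$, choose a rational $b$-divisor $D_{ii'}=-D_{i'i}$ which is positive at $w^i$ and negative at $w^{i'}$. For a large integer $t$, the $b$-divisors
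\[
D_i=\min\bigl\{J^+,\ t\min_{i'\ne i}D_{ii'}^+\bigr\}
\]
satisfy $D_i(w^i)\ge c$. At most one of them is non-zero at any given valuation, so that $\sum_iD_i\le J^+$. Then \eqref{eq:atom} gives $Nc\le C_0C_2L(J^+)$.

Hence $w_{j+q}=\kappa w_j$ for some $q\ge1$, some $\kappa>0$, and some $j$ with $J^+(w_j)\ge c$. We have $\kappa\le1$ by \eqref{eq:atom}, and $\kappa\ge1$ because $J^+(w_i)\ge c$ for arbitrarily large $i$. We take $w=w_j$ and $u^{(m)}=v_{t_m+j}/A_{t_m}$.
\end{proof}

\subsection{Localization}

We now show that an orbit which comes close enough to $w$ is trapped. We use the following bound.

\begin{lem}\label{lem:min}
Let $G$ and $D$ be rational Cartier $b$-divisors lying in a fixed bounded subset of a finite dimensional space. Then $\norm{\min\{G,t|D|\}}\le Ct$ for all rational $t\ge1$.
\end{lem}

\begin{proof}
Write $\min\{G,t|D|\}=G+\max\{tD,-tD\}-\max\{G,tD,-tD\}$. We may assume that the space is spanned by effective base point free divisors $P_i$. Adding $C't\sum_iP_i$ for a fixed large integer $C'$ turns $G$ and $\pm tD$ into non-negative combinations of the $P_i$, with coefficients $O(t)$. The maximum of such combinations is nef and is bounded by their sum, so its degree is $O(t)$. Now apply (N1).
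\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:base}]
Take $w$, $q$ and $u^{(m)}$ as in Proposition~\ref{prop:periodic}, and set $C_3=C_0\sup_mA(u^{(m)})$. Let $\nu\ge0$ be the infimum of $L(D)/D(w)$ over all rational $D\ge0$ with $D(w)>0$. Choose a rational $G\ge0$ such that
\[
G(w)\ge1\quad\text{and}\quad L(G)\le\nu\,G(w)+\frac1{8C_3}.
\]
If $G'$ is rational and $0\le G'\le G$, then $L(G-G')\ge\nu\,(G-G')(w)$, hence
\begin{equation}\label{eq:punctured}
L(G')\le\nu\,G'(w)+\frac1{8C_3}.
\end{equation}

Let $D$ be any Cartier $b$-divisor such that $D(w)=0$. Apply Lemma~\ref{lem:uniform}, Lemma~\ref{lem:min} and \eqref{eq:punctured} to $G'=\min\{G,t|D'|\}$, where $D'$ is rational and tends to $D$. For $u=u^{(m)}$ and all $t\ge1$ we obtain
\[
\min\bigl\{G(u_k),\ t|D(u_k)|\bigr\}\le\frac18+C_D\,t\rho^k ,
\]
where $C_D$ does not depend on $m$. Taking $t=\rho^{-k/2}$, we find an integer $k_D$, independent of $m$, such that
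\begin{equation}\label{eq:trap}
k\ge k_D\ \text{ and }\ G(u_k)\ge\tfrac14\quad\Longrightarrow\quad|D(u_k)|\le\rho^{k/2}.
\end{equation}

We first use this for $D=T^qG-G$. Choose a multiple $k_0\ge k_D$ of $q$ such that $\sum_{k\ge k_0}\rho^{k/2}\le1/4$. Then choose $m$ so large that $G(u_{k_0})\ge1/2$; this is possible because $G(u^{(m)}_{k_0})$ tends to $G(w)$. By induction, \eqref{eq:trap} shows that
\[
G(u_k)\ge\tfrac14\quad\text{and}\quad|G(u_{k+q})-G(u_k)|\le\rho^{k/2}
\]
for all multiples $k\ge k_0$ of $q$. Thus $G(u_{qn})=c\,G(w)+\eps_n$ for some $c>0$.

For an arbitrary $D$, we apply \eqref{eq:trap} to $D-\frac{D(w)}{G(w)}G$ and get $D(u_{qn})=c\,D(w)+\eps_n$. Applying this to the $T^iD$ covers all residue classes modulo $q$. Since $u$ is a multiple of a term of $(v_n)$, the theorem follows.
\end{proof}

\section{Orbits of valuations in a fibration by curves}\label{sec:curves}

Let $F\subset K$ be function fields over $\kk$, such that $K$ is the function field of a smooth projective geometrically connected curve over $F$. Let $\sigma$ be a $\kk$-endomorphism of $K$ which maps $F$ into itself. It induces a morphism from the curve to its twist by $\sigma$, whose degree we denote by $a$.

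\begin{thm}\label{thm:curves}
Suppose that $\lambda>1$ and $a\le\lambda$. Let $v$ be a divisorial valuation on $K$. If the orbit of $u=v|_F$ is quasi-polynomial, then so is the orbit of $v$.
\end{thm}

After passing to an iterate, we may assume that $(u_n)$ follows a valuation $\xi\colon F^*\to\Gamma$.

\subsection{Algebraic extensions}

\begin{lem}\label{lem:alg}
Let $(u_n)$ be a sequence of real valuations on a countable field $E$ of characteristic zero, which follows $\xi$. Let $\bar\xi$ be an extension of $\xi$ to $\bar E$, and let $\mathcal G\subset\Gal(\bar E/E)$ be its stabilizer.
\begin{enumerate}
\item Let $\bar u_n$ be any extensions of the $u_n$ to $\bar E$, and let $c'$ run through the conjugates of an element $c\in\bar E^*$. Then the numbers $\bar u_n(c')$ agree with the numbers $\bar\xi(c')(n)$, up to order and to negligible errors.
\item The $\bar u_n$ can be chosen so as to follow $\bar\xi$.
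\item Suppose that $(\bar u_n)$ and $(\bar u_n\circ\gamma_n)$ both follow $\bar\xi$, where $\gamma_n\in\Gal(\bar E/E)$. Then on any finite Galois extension of $E$, the element $\gamma_n$ agrees with an element of $\mathcal G$ for all large $n$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is read off the Newton polygon of the minimal polynomial of $c$.

Given $c_1,\dots,c_m\in\bar E^*$, let $V_i\subset\Gamma$ be the set of values of the conjugates of $c_i$. Choose integers $e_i$ such that $\sum_ie_ix_i$ is injective on $\prod_iV_i$, and put $c=\prod_ic_i^{e_i}$. By (1), we may choose $\bar u_n$ such that $\bar u_n(c)=\bar\xi(c)(n)+\eps_n$. By (1) again, this forces $\bar u_n(c_i)=\bar\xi(c_i)(n)+\eps_n$ for each $i$. Now enumerate $\bar E^*$. For a sequence $m(n)$ tending slowly to infinity, we can choose $\bar u_n$ so that, for all $i\le m(n)$, the element of $V_i$ whose value at $n$ is closest to $\bar u_n(c_i)$ is $\bar\xi(c_i)$. This proves (2).

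If $\gamma_n$ has the same restriction $\gamma$ to a finite Galois extension for infinitely many $n$, then $\bar\xi\circ\gamma=\bar\xi$ on that extension. Hence $\gamma$ extends to an element of $\mathcal G$, which proves (3).
\end{proof}

We apply this to $E=F$, and we keep the notation $\bar\xi$ and $\mathcal G$. Set $K'=K\otimes_F\bar F$, so that $\Gal(K'/K)=\Gal(\bar F/F)$. The extensions of $\xi$ are all conjugate. We can therefore extend $\sigma$ to an endomorphism of $K'$ which restricts to an automorphism of $\bar F$ satisfying
\[
\bar\xi\circ\sigma=\lambda S\bar\xi .
\]
For $\delta\in\mathcal G$ we have $\delta\sigma=\sigma\delta'$ with $\delta'\in\mathcal G$.

A sequence of extensions $\bar v_n$ of the $v_n$ to $K'$ is \emph{admissible} if their restrictions $\bar u_n$ to $\bar F$ follow $\bar\xi$. Such sequences exist by Lemma~\ref{lem:alg}, and we fix one. Observe that $(\lambda^{-1}\bar v_{n-1}\circ\sigma)_{n\ge1}$ is admissible too.

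\subsection{Trees of balls}

We recall some facts about the line, see \cite{BR} for real valuations. Let $u$ be a valuation on $\bar F$ with values in $\R$ or in $\Gamma$. For $c\in\bar F$ and $r$ in that group, the \emph{ball} $B(c,r)$ is the valuation on $\bar F(y)$ given by
\begin{equation}\label{eq:ball}
B(c,r)\Bigl(\sum_i q_i(y-c)^i\Bigr)=\min_i\{u(q_i)+ir\}.
\end{equation}
We call $r=\rad B(c,r)$ its logarithmic radius. Balls form a tree $\Hh(u)$, whose distance is invariant under M\"obius transformations and is given by
\begin{equation}\label{eq:dist}
\dist(B(c,r),x)=r+\rad(x)-2\min\{r,x(y-c)\}.
\end{equation}
For $R\in\bar F(y)^*$, the function $x\mapsto x(R)$ is $\deg(R)$-Lipschitz. It is constant on each open disc which contains no zero or pole of $R$, with the same value at the boundary point of that disc.

A non-constant $\phi\in\bar F(y)$ acts on $\Hh(u)$. Each segment is cut into finitely many pieces, on which $\phi$ multiplies lengths by an integer between $1$ and $\deg\phi$. An open disc containing neither $\infty$ nor a pole of $\phi$ is mapped onto an open disc avoiding $\infty$, and the boundary points correspond. As the residue characteristic is zero, we have
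\begin{equation}\label{eq:rad}
\rad(\phi(x))=\rad(x)+x(\phi').
\end{equation}
So $\phi$ preserves lengths on such a disc when it contains no critical point.

\subsection{Curves of positive genus}

\begin{proof}[Proof of Theorem~\ref{thm:curves} in positive genus]
Fix an extension $\bar v$ of $v$ to $K'$. We can write $\bar v_n=\lambda^{-n}\bar v\circ\tau_n$, where $\tau_n=\sigma^n\gamma_n$ and $\gamma_n\in\Gal(K'/K)$. We claim that there is a non-constant function $y\in K'$, branched over $0$, $1$ and $\infty$, with the following two properties.
\begin{itemize}
\item The differences of its finite branch values have bounded valuations for $\bar v\circ\tau_n$.
\item The restriction of $\bar v\circ\tau_n$ to $\bar F(y)$ is a ball at bounded distance from $B(0,0)$.
\end{itemize}

Grant the claim. After dividing by $\lambda^n$, we see that the restrictions of the $\bar v_n$ to $\bar F(y)$ follow $B(0,0)\in\Hh(\bar\xi)$, and that the branch values have distinct reductions for $\bar\xi$. The residue characteristic is zero, so the cover defined by $y$ has good reduction \cite[Exp.~XIII]{SGA}. Hence $B(0,0)$ has a unique extension to $K'$. By Lemma~\ref{lem:alg}(1), the sequence $(\bar v_n)$ follows this extension.

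Suppose that the genus is at least two. Then $\tau_n$ is an automorphism of $K'$. Consider the functions which have a single pole, located at a Weierstrass point and of the least possible order at that point, and which have $0$ and $1$ among their branch values. They form a non-empty finite set, which is permuted by $\tau_n$. Any of them satisfies the claim.

Suppose that the genus is one. Take $y$ of degree two, branched over $0,1,t,\infty$, and let $j\in F$ be the $j$-invariant. The curves with invariants $j$ and $\sigma^nj$ are isogenous. Over a function field of characteristic zero, the degree of the $j$-invariant is twelve times the stable Faltings height, and is invariant under isogeny. Hence $u(\sigma^nj)$ is bounded from below, and the valuations of $t$ and $t-1$ for $\bar v\circ\tau_n$ are bounded.

In residue characteristic zero, an isogeny maps the skeleton onto the skeleton, and is an isomorphism on each complementary open disc; see \cite[Chapter~4]{Ber} for these notions. Thus $\bar v\circ\tau_n$ lies at bounded distance from the skeleton. The function $y$ is $2$-Lipschitz. It maps the skeleton into the segment which joins the branch points of the tree spanned by $0,1,t,\infty$. This segment contains $B(0,0)$ and has bounded length, which proves the claim.
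\end{proof}

\subsection{Formal balls}

In the rest of this section the genus is zero. Then $K'=\bar F(y)$, and $\phi=\sigma(y)$ is a rational function of degree $a$. Since $v$ is divisorial, $\bar v_n$ is a point of $\Hh(\bar u_n)$.

We call the points of $\Hh(\bar\xi)$ \emph{formal balls}. The group $\mathcal G$ acts on them by isometries, with finite orbits. The map
\[
\Phi(\zeta)=(\lambda S)^{-1}\,\zeta\circ\sigma
\]
acts on formal balls, and sends each $\mathcal G$-orbit into a $\mathcal G$-orbit. Its real counterpart is $\Phi_n(x)=\lambda^{-1}x\circ\sigma$, which maps $\Hh(\bar u_n)$ to $\Hh(\lambda^{-1}\bar u_n\circ\sigma)$. Along each piece of a segment, $\Phi_n$ multiplies lengths by $m/\lambda$ for some integer $1\le m\le a$. So $\Phi_n$ is $1$-Lipschitz. The same holds for $\Phi$ on segments of real length.

The \emph{realization} of a formal ball $\zeta=B(c,r)$ at time $n$ is the ball $\zeta_n=B(c,r(n))\in\Hh(\bar u_n)$. Formulas \eqref{eq:ball}, \eqref{eq:dist} and \eqref{eq:rad} only involve sums and minima of the valuations of finitely many elements of $\bar F$. They have the following consequences.
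\begin{itemize}
\item The sequence $(\zeta_n)$ follows $\zeta$, and $\dist(\zeta_n,\zeta'_n)=\dist(\zeta,\zeta')(n)+\eps_n$.
\item Up to negligible errors, realization commutes with the action of $\mathcal G$ and with the retraction onto the tree spanned by a fixed finite subset of $\Pp^1(\bar F)$.
\item The ball $\Phi_n(\zeta_n)$ is within $\eps_n$ of the realization of $\Phi(\zeta)$ at time $n+1$, taken over $\lambda^{-1}\bar u_n\circ\sigma$.
\end{itemize}
All these errors are uniform when the formal balls range over finitely many segments of real length.

For a finite set $Z$ of formal balls, let $\Delta_n(Z)$ be the distance from $\bar v_n$ to the realization of the finite set $\mathcal GZ$. By Lemma~\ref{lem:alg}(3), changing the admissible sequence modifies $\Delta_n(Z)$ by a negligible sequence. We may thus compute at time $n+1$ with $\Phi_n(\bar v_n)$ in place of $\bar v_{n+1}$, and we obtain
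\begin{equation}\label{eq:lip}
\Delta_{n+1}(\Phi Z)\le\Delta_n(Z)+\eps_n .
\end{equation}

Let $\Sigma\subset\Pp^1(\bar F)$ be a finite set containing $0$, $1$, $\infty$, and the poles and critical points of $\phi$. We require it to be stable under the Galois action on the points of the curve. Let $\cT\subset\Hh(\bar\xi)$ and $\cT_n\subset\Hh(\bar u_n)$ be the trees spanned by $\Sigma$, and let $\pi$ be the retraction onto either of them. We set
\[
h_n=\dist(\bar v_n,\cT_n).
\]
Outside $\cT_n$, the map $\Phi_n$ multiplies lengths by $1/\lambda$.

\begin{prop}\label{prop:fixed}
There exists $\zeta\in\cT$ such that $\pi\Phi(\zeta)=\zeta$.
\end{prop}

\begin{proof}
Suppose that no vertex of $\cT$ is fixed by $\pi\Phi$. At each vertex, draw an arrow towards its image. Following the arrows, we reach a bounded edge whose two endpoints point into it, or an unbounded edge whose only endpoint points into it. Parameterize this edge by $r\mapsto B(c,r)$, and consider
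\[
\psi(r)=r-\Phi(B(c,r))(y-c)=r-(\lambda S)^{-1}B(c,r)\bigl(\phi-\sigma(c)\bigr).
\]
This function is negative at the left endpoint and positive at the right endpoint, whenever these exist. The edge is cut into finitely many closed intervals, on each of which
\[
\psi(r)=\Lambda r-e,\qquad\text{where }e\in\Gamma,\quad\Lambda=1-\frac m\lambda S^{-1},\quad|m|\le a .
\]
If $m<\lambda$, the operator $\Lambda$ is an increasing automorphism of $\Gamma$. If $m=\lambda$, it is the difference operator. In both cases it is surjective and non-decreasing.

It follows that $\psi$ takes a value $\ge0$ on a ray going to $+\infty$, and a value $\le0$ on a ray going to $-\infty$. So one of the intervals contains points $r_1\le r_2$ with $\psi(r_1)\le0\le\psi(r_2)$. If both inequalities are strict, then any solution of $\Lambda r=e$ lies between $r_1$ and $r_2$. In all cases $\psi$ vanishes at an interior point of the edge, and this point is fixed by $\pi\Phi$.
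\end{proof}

We now distinguish two cases, according to whether $\Phi$ fixes $\zeta$.

\subsection{The case of an attracting disc}

\begin{prop}\label{prop:disc}
Suppose that $\pi\Phi(\zeta)=\zeta\ne\Phi(\zeta)$. Then $v_n(R)=\zeta(R)(n)+\eps_n$ for each $R\in K^*$ whose zeros and poles lie in $\Sigma$.
\end{prop}

\begin{proof}
Put $\zeta'=\Phi(\zeta)$, and choose a real number $e$ such that $0<e<\dist(\zeta,\zeta')$. For large $n$, the realization of each point of $\mathcal G\zeta'$ lies at depth at least $e$ in a component of $\Hh(\bar u_n)\setminus\cT_n$. This component is an open disc, whose boundary is within $\eps_n$ of the realization of the corresponding point of $\mathcal G\zeta$. We call these discs \emph{marked}. For large $n$, whether $\bar v_n$ lies in a marked disc does not depend on the admissible sequence.

If $\bar v_{n+1}$ lies in no marked disc, then \eqref{eq:lip} gives
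\[
\Delta_{n+1}(\zeta)\le\Delta_{n+1}(\zeta')-e+\eps_n\le\Delta_n(\zeta)-e+\eps_n .
\]
Hence $\bar v_n$ lies in a marked disc $U$ for some arbitrarily large $n$.

Since $U$ avoids $\Sigma$, its image $\Phi_n(U)$ is an open disc avoiding $\infty$. Its boundary is within $\eps_n$ of the realization of a point of $\mathcal G\zeta'$, so it lies in a marked disc $U'$. As $U'$ avoids $\infty$ too, we get $\Phi_n(U)\subset U'$. By induction, $\bar v_n$ lies in a marked disc for all large $n$. The valuation of $R$ is constant on the closure of that disc, and $R$ is invariant under $\mathcal G$. The result follows.
\end{proof}

\subsection{The case of a fixed ball}

Suppose that $\zeta\in\cT$ and $\Phi(\zeta)\in\mathcal G\zeta$. The segment from $\bar v_n$ to any point of $\cT_n$ begins with a part of length $h_n$ lying outside $\cT_n$. We can thus sharpen \eqref{eq:lip} to
\begin{equation}\label{eq:loss}
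\Delta_{n+1}(\zeta)\le\Delta_n(\zeta)-\Bigl(1-\frac1\lambda\Bigr)h_n+\eps_n .
\end{equation}

\begin{prop}\label{prop:converge}
There exist $q\ge1$ and a formal ball $\eta$ such that $\Phi^q(\eta)\in\mathcal G\eta$ and $\Delta_{qn}(\eta)\to0$.
\end{prop}

\begin{proof}
By \eqref{eq:loss}, the sequence $\Delta_n(\zeta)$ is bounded by some real number $M$, and $\sum_nh_n<\infty$. Let $Q$ be the closed ball of radius $M$ about $\zeta$ in the quotient tree $\cT/\mathcal G$. It is a compact real tree with finitely many edges, on which $\pi\Phi$ induces a $1$-Lipschitz map $\Psi$.

The point $\pi(\bar v_n)$ lies on a path from the realization of a point of $\mathcal G\zeta$ to a point of $\Sigma$, at distance at most $M$ from the origin of this path. So it is within $\eps_n$ of the realization of a formal ball, whose class $z_n$ lies in $Q$. Applying $\Phi_n$ and retracting, we get
\[
\dist(z_{n+1},\Psi(z_n))\le h_n+\eps_n .
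\]

On the subtree $Q_\infty=\bigcap_k\Psi^k(Q)$, the map $\Psi$ is surjective and $1$-Lipschitz. It is therefore an isometry, and it has finite order $q$. The maps $\Psi^{qk}$ converge uniformly to a $1$-Lipschitz retraction $\varpi$ onto $Q_\infty$, and $\varpi\Psi^q=\varpi$. As the errors above are summable, $\varpi(z_{qn})$ is a Cauchy sequence and $\dist(z_n,Q_\infty)\to0$. Hence $z_{qn}$ converges to the class of a formal ball $\eta$, and $\Delta_{qn}(\eta)\to0$.

By \eqref{eq:lip}, we also have $\Delta_{qn}(\Phi^q\eta)\to0$. The distance between $\mathcal G\eta$ and $\mathcal G\Phi^q(\eta)$ is thus a polynomial which tends to zero, so it vanishes.
\end{proof}

It remains to show that the convergence is exponentially fast. We replace $(\sigma,\lambda)$ by $(\sigma^q,\lambda^q)$, which amounts to substituting $qn$ for $n$ in $\Gamma$. We rename $\eta$ as $\zeta$, and we choose $\Sigma$ for this iterate so that $\zeta\in\cT$.

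\begin{prop}\label{prop:rate}
If $\Phi(\zeta)\in\mathcal G\zeta$ and $\Delta_n(\zeta)\to0$, then $\Delta_n(\zeta)$ is negligible.
\end{prop}

\begin{proof}
Write $\Delta_n=\Delta_n(\zeta)$. For a small real number $e>0$, the closed $e$-neighborhood of $\mathcal G\zeta$ in $\cT$ is a union of finitely many segments of length $e$, which issue from $\mathcal G\zeta$ and are otherwise disjoint. We take $e$ so small that $\Phi$ multiplies lengths by a constant on each of them, and maps it either into another one or onto a segment which meets $\cT$ only at its origin.

Call one of these segments \emph{neutral} if all its forward images have length $e$. The image of a neutral segment is again a neutral segment, because $\Phi$ contracts outside $\cT$. There are $N\ge1$ and $c>0$ such that
\begin{equation}\label{eq:nonneutral}
\dist(\Phi^N(z),\mathcal G\zeta)\le(1-c)\dist(z,\mathcal G\zeta)
\end{equation}
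for all $z$ in the other segments.

For large $n$, the point $\pi(\bar v_n)$ is within $\eps_n$ of the realization of a point $z_n$ in one of our segments. Put $p_n=\dist(z_n,\mathcal G\zeta)$, so that $\Delta_n=p_n+h_n+\eps_n$. By \eqref{eq:loss},
\begin{equation}\label{eq:first}
\Delta_{n+N}\le p_n+\lambda^{-1}h_n+\eps_n .
\end{equation}
If the segment of $z_n$ is not neutral, then \eqref{eq:lip} and \eqref{eq:nonneutral} also give
\begin{equation}\label{eq:second}
\Delta_{n+N}\le(1-c)p_n+h_n+\eps_n .
\end{equation}

Suppose that it is neutral. Let $Z$ be the set of outer endpoints of the neutral segments. Then $\Phi(Z)\subset Z$, and $\Delta_n(Z)\to e$ because $\Delta_n\to0$. Summing \eqref{eq:lip} from $n$ to infinity, we get $\Delta_n(Z)\ge e-\eps_n$. On the other hand, the path through $z_n$ shows that $\Delta_n(Z)\le h_n+e-p_n+\eps_n$. Therefore
\begin{equation}\label{eq:third}
p_n\le h_n+\eps_n .
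\end{equation}

Combining \eqref{eq:first} with either \eqref{eq:second} or \eqref{eq:third}, we find $c'>0$ such that $\Delta_{n+N}\le(1-c')\Delta_n+\eps_n$ for all large $n$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves} in genus zero]
For each $R\in K^*$, choose $\Sigma$ containing the zeros and poles of $R$, and take $\zeta$ as in Proposition~\ref{prop:fixed}. If $\Phi(\zeta)\ne\zeta$ for every $R$, the orbit of $v$ is polynomial by Proposition~\ref{prop:disc}.

Otherwise, after passing to an iterate, Propositions~\ref{prop:converge} and~\ref{prop:rate} provide a formal ball $\zeta$ such that $\Delta_n(\zeta)$ is negligible. For every $R\in K^*$ we then have $|v_n(R)-\zeta(R)(n)|\le\deg(R)\,\Delta_n(\zeta)+\eps_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:val}}

Let $K_i$ be the algebraic closure of $\kk(X_i)$ in $\kk(X)$. These fields are stable under $f^*$, and passing from $\kk(B)$ to $K_0$ does not change the dynamical degrees of $g$. Each $K_i$ is the function field of a geometrically connected curve over $K_{i-1}$. Let $a_i$ be the degree of the map induced by $f$ on this curve. The product formula for dynamical degrees \cite{DN,Tru,Dan} gives
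\[
\lambda=\max\{\lambda_1(g),a_1,\dots,a_s\}.
\]
The restriction of $v$ to each $K_i$ is trivial or divisorial. Its orbit is quasi-polynomial for $i=0$ by Theorem~\ref{thm:base}, and then for all $i$ by Theorem~\ref{thm:curves}. \qed

\section{From valuations to degrees}\label{sec:degrees}

\subsection{The renewal equation}

Replacing $X$ by a resolution and $\om$ by its pull-back, we assume that $X$ is smooth. Let $\cE$ be the finite set of prime divisors of $X$ which are contracted by $f$. For $E\in\cE$ and a Cartier $b$-divisor $D$, set
\[
V_E(D)=\sum_{n\ge1}D(f^n_*\ord_E)\,z^n .
\]

\begin{prop}\label{prop:renewal}
For any dominant rational self-map $f$, the series $\sum_n\deg_{1,\om}(f^n)z^n$ is a quotient of two polynomials in $z$ and finitely many of the series $V_E(D)$. The denominator does not vanish at $z=0$.
\end{prop}

\begin{proof}
Set $I_n(D)=(f^{n*}D\cdot\om^{d-1})$. It only depends on the numerical class of $D$, and
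\[
I_n(D)=\sum_{E'}(E'\cdot\om^{d-1})\,D(f^n_*\ord_{E'}),
\]
where $E'$ runs through the prime divisors of $X$.

For a prime divisor $E$, consider the finitely many $E'$ which reach $E$ in $n$ steps without being contracted. Each of them satisfies $f^n_*\ord_{E'}=e(E')\ord_E$ for some integer $e(E')$. Let $m_n(E)$ be the sum of the numbers $e(E')(E'\cdot\om^{d-1})$. Sorting all divisors $E'$ by the first time at which they enter $\cE$, we get
\[
I_n(D)=\sum_Em_n(E)\,D(\ord_E)+\sum_{E\in\cE}\sum_{j<n}m_j(E)\,D(f_*^{n-j}\ord_E).
\]
Write $I(D)=\sum_nI_n(D)z^n$ and $m_E=\sum_nm_n(E)z^n$. Taking $D=E\in\cE$ gives
\begin{equation}\label{eq:sys1}
I(E)=m_E+\sum_{E'\in\cE}V_{E'}(E)\,m_{E'} .
\end{equation}

Let $D_1,\dots,D_r$ be divisors on $X$ whose classes form a basis of the real N\'eron--Severi space. Write $f^*D_i=D_i'+G_i$, where $D_i'$ is a divisor on $X$ and $G_i$ is exceptional over $X$. Since $I_{n+1}(D_i)=I_n(f^*D_i)$, we have
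\begin{equation}\label{eq:sys2}
I(D_i)=I_0(D_i)+z\,I(D_i')+z\sum_{E\in\cE}V_E(G_i)\,m_E .
\end{equation}
The series $I(E)$, $I(D_i')$ and $I(\om)$ are linear combinations of the $I(D_i)$ with constant coefficients. So \eqref{eq:sys1} and \eqref{eq:sys2} form a square linear system in the unknowns $I(D_i)$ and $m_E$. At $z=0$ it is triangular and invertible. We conclude by Cramer's rule.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Theorem~\ref{thm:val}, each sequence $\lambda^{-n}D(f^n_*\ord_E)$ is polynomial on residue classes modulo some integer, up to a negligible error. Hence $V_E(D)$ extends meromorphically to a disc of radius greater than $1/\lambda$. By Proposition~\ref{prop:renewal}, so does $\sum_n\deg_{1,\om}(f^n)z^n$.

The radius of convergence of this series is $1/\lambda$. It therefore has finitely many poles on the circle $|z|=1/\lambda$, and at least one. After subtracting their principal parts, we get a function which is holomorphic on a larger disc. This gives the expansion, with distinct numbers $\alpha_j$ and non-zero polynomials $P_j$.

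Let $\ell$ be the largest degree of the $P_j$. Put $\beta=(\alpha_j/\lambda)_j$, and let $H\subset(\C^*)^m$ be the closure of $\{\beta^n:n\ge0\}$, which is a compact group. We can write
\[
\deg_{1,\om}(f^n)=n^\ell\lambda^n\bigl(\chi(\beta^n)+o(1)\bigr),
\]
where $\chi$ is a non-zero linear combination of distinct characters of $H$. Every tail of $(\beta^n)$ is dense in $H$, so $\chi\ge0$. The inequality $\deg_{1,\om}(f^{n+1})\le C\deg_{1,\om}(f^n)$ gives $\chi(\beta t)\le C\chi(t)$ on $H$. If $\chi$ vanished at one point, it would vanish on a dense subset of $H$, hence everywhere. Thus $\chi$ has a positive minimum, and the two-sided bound follows. \qed

\subsection{Examples and remarks}\label{sec:examples}

For an integer $a\ge2$, the map $(x_1^a,\,x_1x_2^a,\,\dots,\,x_{d-1}x_d^a)$ has $\lambda_1=a$ and $\ell=d-1$. The same triangular matrix acts on the $d$-th power of an elliptic curve with $\lambda_1=a^2$ and $\ell=2(d-1)$. So the polynomial factors in Theorem~\ref{thm:main} are needed, and they can reach the upper bound in \eqref{eq:Hu}.

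The expansion does not extend to fibers of dimension two, because of the monomial maps studied in \cite{HP}. For example, the map $f(x,y)=(x^3y^{-4},x^4y^3)$ on $\Pp^2$ satisfies $\deg(f^n)=5^n\psi(\beta^n)$. Here $\beta=(3+4i)/5$ is not a root of unity, and $\psi$ is a homogeneous piecewise linear function on $\C$ which is positive on the unit circle. An expansion as in Theorem~\ref{thm:main} would force $\psi$ to have finitely many non-zero Fourier coefficients on that circle. This is impossible, since $\psi$ has corners.

\begin{rem}
The order of growth does persist under an extension of any dimension whose fibers are slower. Let $f$ be as in Theorem~\ref{thm:main}, and let $\tilde f\colon Y\dashrightarrow Y$ be semi-conjugate to $f$, with first relative dynamical degree less than $\lambda$. Let $H$ be ample on $Y$. By Siu's inequality on the generic fiber, the class $\mu^kH+C\om-\tilde f^{k*}H$ is pseudo-effective for some $k$, some $C$ and some $\mu<\lambda$. Hence
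\[
\deg_{1,H}(\tilde f^{n+k})\le\mu^k\deg_{1,H}(\tilde f^n)+C'\deg_{1,\om}(f^n).
\]
Since the degrees of $\tilde f$ also dominate those of $f$ up to a constant, they grow like $n^\ell\lambda^n$ too.
\end{rem}

\end{document}
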